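\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Rot}{\mathsf R}
\newcommand{\wt}{\mathsf w}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Smooth travelling waves for the Landau--Lifshitz equation]
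{Smooth three-dimensional travelling waves for the easy-plane
Landau--Lifshitz equation at every subsonic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every speed $c\in(0,1)$, we construct infinitely many smooth
finite-energy travelling waves for the easy-plane Landau--Lifshitz
equation on $\R^3$. In this dimension, smooth waves had been constructed
only at small speeds. The profiles realise every sufficiently large
Hopf invariant, and their energy concentrates on a circle of radius $3/c$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and the main result}

The magnetisation of an undamped ferromagnet with an easy plane obeys
\begin{equation}\label{eq:LL}
\partial_tm+m\times(\Delta m-m_3e_3)=0,\qquad m:\R^d\times\R\longrightarrow\Sph^2,
\end{equation}
where $e_1,e_2,e_3$ is the standard basis of $\R^3$. This is a Hamiltonian
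equation with energy
\[
E(m)=\frac12\int_{\R^d}\bigl(|\nabla m|^2+m_3^2\bigr)\dd x .
\]
A map $m(x,t)=u(x_1-ct,x_2,\dots,x_d)$ solves \eqref{eq:LL} exactly when
\begin{equation}\label{eq:main}
\Delta u+\bigl(|\nabla u|^2+u_3^2\bigr)u-u_3e_3+c\,u\times\partial_1u=0 .
\end{equation}
The sound speed of the constant equatorial states is one.
Papanicolaou and Spathis~\cite{PS} found, numerically and by formal
asymptotics, finite-energy waves at all subsonic speeds $0<c<1$ in
dimensions two and three. Juneman, Li and Wei~\cite{JLW} recently proved
that such waves exist in the plane. In higher dimensions they obtained
weak solutions, which in general are not continuous.

\medskip

We prove that smooth waves exist in three dimensions throughout the
subsonic range, and that there are infinitely many of them at each speed.
Recall that a continuous map $\R^3\to\Sph^2$ with a limit at infinity
extends to $\Sph^3$ and so has an integer Hopf invariant.

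\begin{theorem}[Smooth waves at every subsonic speed]\label{thm:main}
Let $c\in(0,1)$. For every sufficiently large integer $n$,
equation~\eqref{eq:main} has a solution $u_n\in C^\infty(\R^3;\Sph^2)$ of
finite energy which tends to $e_1$ at infinity and whose Hopf invariant
has modulus $n$. As $n\to\infty$,
\[
E(u_n)\longrightarrow\frac{72\pi^2}{c},
\]
and the energy densities converge, as measures, to $12\pi$ times arc length
on the circle $\{x_1=0,\ x_2^2+x_3^2=9/c^2\}$.
\end{theorem}

The reflection $x_3\mapsto-x_3$ preserves \eqref{eq:main} and reverses the
Hopf invariant, so both signs occur. Isometries of the domain and of the
target preserve its modulus, so the waves $u_n$ are geometrically distinct.
In particular, at every subsonic speed a bounded energy range contains
smooth waves from infinitely many homotopy classes.

\medskip

The rings computed in~\cite{PS} depend only on $x_1$ and $x_2^2+x_3^2$, and
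therefore have Hopf invariant zero. The waves $u_n$ are different objects.
Theorem~\ref{thm:main} settles the existence of smooth finite-energy waves
on $\R^3$ for all $c\in(0,1)$, but it does not construct the axially
symmetric branch of~\cite{PS}. We make no claim about stability or about
dimensions $d\ge4$.

\subsection{Previous results}

Lin and Wei~\cite{LW} constructed smooth vortex pairs and vortex rings for
sufficiently small $c$, and Wei and Yang~\cite{WY} constructed slow vortex
helices. De Laire~\cite{dL} proved that finite-energy solutions are smooth
when $d=2$, and also when $d\ge3$ provided they are uniformly continuous.
He showed that, for $d=2,3,4$, the energy of such a nonconstant subsonic
wave is bounded away from zero.

\medskip

The weak waves of~\cite{JLW} in dimensions $d\ge3$ arise from minimisation
with prescribed topological defects. Their energy can be made arbitrarily
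small, and in three dimensions those below de Laire's threshold cannot be
uniformly continuous. For the related Gross--Pitaevskii equation,
Mari\c s~\cite{Ma} obtained waves at all subsonic speeds for $d\ge3$.
Regularity is automatic for that semilinear equation, whereas
sphere-valued maps can form point singularities and harmonic bubbles.

\subsection{Relation with Hopf solitons and bubbling constructions}

Moving rings with nonzero Hopf invariant have been computed for isotropic
and easy-axis ferromagnets by Cooper~\cite{Co}, Sutcliffe~\cite{Su}, and
Borisov and Rybakov~\cite{BR}. In those models, rotation of the target about
the background state is a symmetry. It allows an exactly twisted ansatz,
and it provides a conserved spin which prevents collapse. Neither is
available for \eqref{eq:LL}. We borrow the twisted ansatz from these works,
but only as an approximation.

\medskip

The proof is a Lyapunov--Schmidt reduction in which the order of a finite
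symmetry group is the large parameter, an idea due to Wei and
Yan~\cite{WYan}. The energy gained by joining oppositely oriented maps is
familiar from Brezis and Coron~\cite{BC}, and it also underlies the planar
comparison path of~\cite{JLW}. Multi-bubble reductions for $H$-surfaces
were carried out by Chanillo and Malchiodi~\cite{CM}, and bubbling along a
circle occurs in the harmonic map flow~\cite{DPPW}. Bubbles with a Bessel
tail appear in the skyrmion analysis of Bernand-Mantel, Muratov and
Simon~\cite{BMS}. Apart from standard elliptic theory and topology, the only
result we quote is the nondegeneracy of the degree-one harmonic
sphere~\cite{CLW}.

\subsection{Ideas of the proof and organisation of the paper}

Rotations of the target about $e_1$ do not preserve \eqref{eq:main}, but the
half-turn does. We may therefore look for maps which turn $n$ times about
$e_1$, approximately, along circles around the $x_1$-axis. In a meridian
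plane this twist acts as a potential of strength $n^2/r^2$, where $r$ is the
distance to the axis. For large $n$ it dominates both the anisotropy and
the drift, so that a fixed speed behaves like a small one. This framework
is set up in Section~\ref{sec:framework}.

\medskip
\noindent\textbf{The configuration.}
A ring of harmonic bubbles of radius $r$ contributes a multiple of
$r\mp cr^2/2$ to the action, the sign depending on its orientation. The twist
makes a single bubble shrink, but interaction with a nearby bubble of
opposite orientation has the reverse effect. We use two bubbles of one
orientation and one of the other. Their radial terms add up to $3r-cr^2/2$,
which is critical at $r=3/c$. Up to logarithms, the bubbles have size
$n^{-3/2}$ and mutual distance $n^{-1}$. The profile is defined in
Section~\ref{sec:profile} and its action is expanded in
Section~\ref{sec:expansion}. In Section~\ref{sec:reduced} we find a
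nondegenerate critical point of the reduced action.

\medskip
\noindent\textbf{The linear theory.}
The anisotropy destroys the exact twisted symmetry, so we must control
variations which depend on the angle. Among them are modulations of the
bubble sizes along the ring, for which the second variation is only of
order $n^{-1}$. The reduced action is in fact concave in one size direction.
In Sections~\ref{sec:meridian} and~\ref{sec:linear} we show that an angular
modulation gains at least $32\pi/3$, in suitable units, whereas the
concavity costs at most $8\pi$. The condition $c<1$ is used once, to obtain
coercivity far from the ring. Section~\ref{sec:exact} concludes with a
contraction argument and Brouwer's theorem.

\section{The twisted framework}\label{sec:framework}

\subsection{Coordinates and symmetries}

Fix $c\in(0,1)$ and put $R_*=3/c$. We write
\[
x=(x_1,r\cos\vartheta,r\sin\vartheta),\quad z=r+ix_1,\quad
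D=\{|z-R_*|<5/2\},\quad T=\{x:z\in D\}.
\]
Thus $r>1/2$ in $D$. Integrals over planar sets are taken with respect to
$\dd r\dd x_1$. Let $\Rot_\theta$ be the rotation through $\theta$ about
$e_1$, let $\Sigma=\operatorname{diag}(1,1,-1)$, and let $P_U$ be the
orthogonal projection onto $U^\perp$. The stereographic parametrisation
\[
\cS(h)=\frac{(1-|h|^2,\,2\Re h,\,2\Im h)}{1+|h|^2},\qquad h\in\C,
\]
preserves orientation, has conformal factor $2/(1+|h|^2)$, and satisfies
$\cS(e^{i\theta}h)=\Rot_\theta\cS(h)$ and $\cS(\bar h)=\Sigma\cS(h)$.

For $f:D\to\R^3$ we define the lift $f^\sharp(x)=\Rot_{n\vartheta}f(z)$.
Outside $T$, lifts of maps are extended by $e_1$ and lifts of vector fields
by zero. A map or field on $\R^3$ is called \emph{symmetric} if
\begin{equation}\label{eq:symmetry}
u(x_1,r,\vartheta+\pi/n)=\Rot_\pi u(x_1,r,\vartheta),\qquad
u(-x_1,r,-\vartheta)=\Sigma u(x_1,r,\vartheta).
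\end{equation}
Both operations preserve \eqref{eq:main}. The lift $f^\sharp$ is symmetric
when $f(\bar z)=\Sigma f(z)$.

\subsection{The meridian action}

For $U:\overline D\to\Sph^2$, put $q(U)=U\cdot(\partial_rU\times\partial_1U)$ and
\[
J(U)=\int_D\Bigl(\frac r2|\nabla U|^2+\frac{n^2}{2r}(1-U_1^2)-\frac c2r^2q(U)\Bigr).
\]
This is the action of $U^\sharp$ per unit angle, with the anisotropy omitted.
We extend it to nonvanishing maps by $J(\Psi)=J(\Psi/|\Psi|)$.
The variation of $q$ in a tangent direction $\phi$ is
$\partial_r(U\cdot(\phi\times\partial_1U))+\partial_1(U\cdot(\partial_rU\times\phi))$.
Hence, for tangent $\phi\in H^1_0(D)$,
\begin{equation}\label{eq:first}
DJ(U)[\phi]=-\int_Dr\,\Rot_{-n\vartheta}
\bigl(\Delta U^\sharp+c\,U^\sharp\times\partial_1U^\sharp\bigr)\cdot\phi ,
\end{equation}
and $D^2J(U)[\phi,\phi]$ equals
\[
Q_U(\phi)=\int_Dr\Bigl(|\nabla\phi|^2-|\nabla U|^2|\phi|^2
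+\frac{n^2}{r^2}\bigl(|e_1\times\phi|^2-(1-U_1^2)|\phi|^2\bigr)
+c\,U\cdot(\phi\times\partial_1\phi)\Bigr).
\]
For an arbitrary $\Phi\in H_0^1(D;\R^3)$, homogeneity gives
$DJ(U)[\Phi]=DJ(U)[P_U\Phi]$ and
\begin{equation}\label{eq:ambient}
D^2J(U)[\Phi,\Phi]=Q_U(P_U\Phi)-2DJ(U)[(U\cdot\Phi)P_U\Phi].
\end{equation}
A quadratic form and its symmetric polarisation are denoted by the same letter.

\subsection{Scales and conventions}

Throughout, $n$ is large and
\[
\lambda=\tfrac12\log n,\qquad \eps=n^{-3/2}\lambda^{-3/4},\qquad
\rho=n^{-1}\lambda^{-3}.
\]
We write $X\preceq Y$ if, for every $\eta>0$, there is $C$ such that
$X\le Cn^\eta Y$ for all large $n$. The constant may depend on $\eta$, on $c$
and on the number of derivatives involved. The symbol $\cO(Y)$ denotes a
quantity $X$ with $|X|\preceq Y$. Thus powers of $\lambda$ are invisible to
$\preceq$ and $\cO$. The symbols $C$, $O$ and $o$ have their usual meanings.

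Sobolev interpolation against a norm of arbitrarily high order gives the
following principle, for functions on a fixed ball and fixed $k>0$:
\begin{equation}\label{eq:interp}
\begin{gathered}
\text{if }\|f\|_{H^{-1}}\preceq n^{-k}\text{ and }\|f\|_{C^N}\preceq1\text{ for every }N,\\
\text{then }\|f\|_{C^l}\preceq n^{-k}\text{ on the half ball for every }l .
\end{gathered}
\end{equation}
Finally, $\chi:\C\to[0,1]$ is a smooth radially nonincreasing cutoff, equal
to one for $|\zeta|\le1$ and to zero for $|\zeta|\ge2$.

\section{The three-bubble profile}\label{sec:profile}

We now define the approximate solution and estimate its error.

\subsection{Definition and pointwise bounds}

Let $\mathcal P$ be the set of $p=(a_1,a_2,a_3,z_1,z_2,z_3)\in\C^6$ such that
\[
C_0^{-1}\eps\le|a_j|\le C_0\eps,\qquad |z_3-R_*|\le\tfrac14,\qquad
n^{-1}\lambda^{-2}\le|z_i-z_j|\le n^{-1}\quad(i\ne j).
\]
Here $C_0$ is a large constant depending only on $c$. Put $r_j=\Re z_j$,
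$R=r_3$ and $\kappa=n/R$. Parameter derivatives are measured in units of
$\eps$: for $t=(\dot a,\dot z)\in\C^3\times\C^3$, regarded as a real vector,
\[
\partial_t=\eps\,t\cdot\nabla_p .
\]
Unless $|t|$ appears in an estimate, we assume $|t|\le1$. All estimates on
$\mathcal P$ remain valid within distance $\eps/(2C_0)$ of it, so
\eqref{eq:interp} can be applied in the variable $p/\eps$.

With $K_l$ the modified Bessel functions and $\gamma$ Euler's constant, let
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma(\zeta)&=-2\partial_\zeta K_0(\kappa|\zeta|)
=\kappa K_1(\kappa|\zeta|)\frac{\bar\zeta}{|\zeta|}\\
&=\frac1\zeta+\frac{\kappa^2}2\bar\zeta
\Bigl(\log\frac{\kappa|\zeta|}2+\gamma-\frac12\Bigr)
+O\bigl(\kappa^4|\zeta|^3|\log\kappa|\zeta||\bigr),
\end{aligned}
\end{equation}
the expansion being for $\kappa|\zeta|\to0$. Away from zero,
$\Delta\Gamma=\kappa^2\Gamma$. Set
\[
v^0(z)=a_1\Gamma(z-z_1)+a_2\Gamma(z-z_2)+a_3\overline{\Gamma(z-z_3)} .
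\]
Let $v$ be the same sum with $\Gamma$ replaced by
$\Gamma-\chi(\zeta/\eps)(\Gamma-1/\zeta)$, multiplied by $\chi(2(z-R_*))$.
Our profile is
\[
U_p=\cS(v).
\]
It is smooth, also at the poles of $v$, and equals $e_1$ for $|z-R_*|\ge1$.
It has degree $1+1-1=1$. It is modelled near $z_j$ on the harmonic sphere
$W_j=\cS(v_j)$, where
\[
v_1=\frac{a_1}{z-z_1},\qquad v_2=\frac{a_2}{z-z_2},\qquad
v_3=\frac{a_3}{\bar z-\bar z_3}.
\]

We use the discs $D_j=\{|z-z_j|<\rho\}$, whose doubles $2D_j$ are disjoint,
and the weights
\[
\varrho=\min_j|z-z_j|,\qquad \sigma=\min\{\eps+\varrho,\,1/n\},\qquad
\wt=e^{-c_0n\varrho}.
\]
The small constant $c_0>0$ may decrease from line to line, so that $\wt$
absorbs powers of $1+n\varrho$. Note that $\int_D\sigma^{-2}\wt\preceq1$.

Since $\Gamma$ decays exponentially on the scale $1/n$, we have
$|\nabla^kv|\preceq\eps\sigma^{-1-k}\wt$ for $\varrho\ge\eps$. In $D_j$,
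formula \eqref{eq:Gamma} gives
\begin{equation}\label{eq:h}
v=v_j+h_j,\qquad |h_j|\preceq n^{-1/2},\qquad
|\nabla^kh_j|\preceq n^2\eps\,\sigma^{1-k}\quad(k\ge1).
\end{equation}
These bounds persist under $\partial_t$. Using the chart $1/v$ where
$\varrho\le\eps$, we deduce that, for all $k,l\ge0$,
\begin{equation}\label{eq:pointwise}
|\nabla^k\partial_t^l(U_p-e_1)|\preceq\eps\sigma^{-1-k}\wt\ \text{ in }D,
\qquad
|\nabla^k\partial_t^l(U_p-W_j)|\preceq n^{-1/2}\sigma^{-k}\ \text{ in }D_j .
\end{equation}

\subsection{Weighted norms}

For fields on $D$, define
\[
\|\Phi\|^2=\int_D\bigl(|\nabla\Phi|^2+\sigma^{-2}|\Phi|^2\bigr),\qquad
[\Phi]=\|\Phi\|+\sup_D\bigl(|\Phi|+\sigma|\nabla\Phi|\bigr).
\]
By \eqref{eq:pointwise}, $[\partial_t^l(U_p-e_1)]\preceq1$ for every $l\ge0$.
The density of $J$ is quadratic in the gradient, with smooth coefficients,
plus $n^2$ times a smooth function vanishing to second order at $e_1$.
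Since $n\le\sigma^{-1}$, the product rule gives
\begin{equation}\label{eq:multilinear}
|DJ(\Psi)[\Phi_1]|\preceq\|\Phi_1\|,\qquad
|D^kJ(\Psi)[\Phi_1,\dots,\Phi_k]|\preceq\|\Phi_1\|\|\Phi_2\|[\Phi_3]\cdots[\Phi_k]
\quad(k\ge2)
\end{equation}
whenever $[\Psi-e_1]\preceq1$ and $|\Psi|\ge1/2$.

\begin{lemma}[A Hardy inequality]\label{lem:hardy}
Let $V:\overline D\to\Sph^2$ satisfy $[V-U_p]\preceq n^{-1}$. Every
$\phi\in H^1(D)$ tangent along $V$ obeys
\[
\|\phi\|^2\preceq\int_D\bigl(|\nabla\phi|^2+n^2|e_1\times\phi|^2\bigr).
\]
\end{lemma}

\begin{proof}
Outside the discs $D_j$ we have $|V-e_1|\preceq n^{-1/2}$, so tangency gives
$|\phi|\le2|e_1\times\phi|$ there. Poincar\'e's inequality gives
\[
\int_{D_j}|\phi|^2\le C\int_{2D_j\setminus D_j}|\phi|^2+C\rho^2\int_{2D_j}|\nabla\phi|^2 .
\]
Thus the right side of the assertion controls $n^2\int_D|\phi|^2$. For
$s\le1/n$, radial integration bounds the mean of $|\phi|^2$ on
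$\{|z-z_j|=s\}$ by $C\log(2/ns)\int_D(|\nabla\phi|^2+n^2|\phi|^2)$.
Now integrate against $(\eps+s)^{-2}s\dd s$.
\end{proof}

\subsection{The error of the profile}

\begin{lemma}[Error estimate]\label{lem:error}
For $p\in\mathcal P$, $l\ge0$ and fixed $\Phi\in H_0^1(D;\R^3)$,
\[
\bigl|\partial_t^l\bigl(DJ(U_p)[\Phi]\bigr)\bigr|\preceq n^{-1}\|\Phi\| .
\]
\end{lemma}

\begin{proof}
The tangential part of the vector in \eqref{eq:first} is $D\cS(v)[\mathcal T]$, where
\[
\mathcal T=\Delta v-\frac{8\bar v\,v_zv_{\bar z}}{1+|v|^2}
-\frac{n^2}{r^2}\,\frac{1-|v|^2}{1+|v|^2}\,v+\frac1r\partial_rv+ic\,\partial_1v .
\]
We claim that $|\mathcal T|/(1+|v|^2)\preceq n^{-1}\sigma^{-2}\wt$.

Where $\varrho\ge2\eps$, we have $\Delta v=\kappa^2v$, apart from
exponentially small terms from the outer cutoff. At each point, one of
$v_z,v_{\bar z}$ is $\cO(n^2\eps)$, by \eqref{eq:h} in the discs and by the
bound for $\nabla v$ outside them. The remaining terms are therefore
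controlled by
\[
n^2|r-R||v|+|\nabla v|\preceq\eps\sigma^{-2}\wt,\qquad
n^2|v|^3+|v||v_z||v_{\bar z}|\preceq n^2\eps^2\sigma^{-2}\wt .
\]
Where $|z-z_j|\le2\eps$, the modulus $|v|$ is comparable to $\eps/|z-z_j|$,
and $\Delta v=\Delta h_j$. By \eqref{eq:h}, every term of
$\mathcal T/(1+|v|^2)$ is $\cO(n^2)$ there, and $n^2\preceq n^{-1}\eps^{-2}$.
This proves the claim.

Cauchy--Schwarz now gives the case $l=0$. By \eqref{eq:multilinear}, every
parameter derivative of $DJ(U_p)[\Phi]$ is $\cO(\|\Phi\|)$, so
\eqref{eq:interp} gives the other cases.
\end{proof}

\section{Expansion of the action}\label{sec:expansion}

The interactions between the bubbles are described by the Hermitian
$3\times3$ matrix $M$ with entries
\[
M_{jj}=\log\frac2{\kappa|a_j|}-\gamma-1,\qquad
M_{12}=K_0(\kappa|z_1-z_2|),\qquad
M_{j3}=K_2(\kappa|\zeta_j|)\frac{\zeta_j^2}{|\zeta_j|^2}\quad(j=1,2),
\]
where $\zeta_j=z_j-z_3$. Define
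\begin{equation}\label{eq:H}
\begin{aligned}
G(p)&=\sum_{j,k}\bar a_jM_{jk}a_k+\frac12\sum_j|a_j|^2,\\
H(p)&=\sum_{j=1,2}\Bigl(r_j-\frac c2r_j^2\Bigr)+r_3+\frac c2r_3^2+\frac{n^2}R\,G(p).
\end{aligned}
\end{equation}

\begin{proposition}[The reduced action]\label{prop:expansion}
For $p\in\mathcal P$ and every $l\ge0$,
\[
\partial_t^l\bigl(J(U_p)-4\pi H(p)\bigr)=\cO(n^{-2}).
\]
\end{proposition}

We first compute the energy with the radial weights frozen, and then
restore them.

\subsection{The flat energy}

\begin{lemma}[Energy of the cluster]\label{lem:flat}
We have
\[
I:=\int_D\frac{2\bigl(|\nabla v|^2+\kappa^2|v|^2\bigr)}{(1+|v|^2)^2}
=12\pi+4\pi\kappa^2G(p)+\cO(n^{-2}).
\]
Moreover, the integrals of $\frac12|\nabla U_p|^2$ and of $\pm q(U_p)$ over
$D_j$ are $4\pi+\cO(n^{-1})$, with the minus sign for $j=3$ only.
\end{lemma}

\begin{proof}
Outside the discs, $|v|^2\preceq n^{-1}$ and the integral is $\cO(n^{-1})$.
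There we may drop the denominator, replace $v$ by $v^0$ and integrate over
$\C\setminus\bigcup D_j$, with an error $\cO(n^{-2})$. In the discs we treat
$j=1,2$; the case $j=3$ follows by conjugating $v$. Write
$\zeta=z-z_j=se^{i\theta}$.

\emph{The gradient term.} Put
$\mathcal A_j(s)=2\oint_{|\zeta|=s}\Im(\overline{v^0}\dd v^0)$. We have
\[
\frac12|\nabla U_p|^2=q(U_p)+\frac{8|v_{\bar z}|^2}{(1+|v|^2)^2},\qquad
q(U_p)\dd r\wedge\dd x_1=\mathrm d\,\frac{2\Im(\bar v\dd v)}{1+|v|^2}.
\]
The pole contributes $4\pi$ in Stokes' formula, and $|v|^4\preceq n^{-2}$ on
$\partial D_j$. Hence $\int_{D_j}q(U_p)=4\pi+\mathcal A_j(\rho)+\cO(n^{-2})$.
Next, $|v_{\bar z}|\preceq n^2\eps$, the factor $(1+|v|^2)^{-2}$ differs from
one by $\cO(\eps^2\sigma^{-2})$, and $v=v^0$ for $s\ge2\eps$. Therefore
\[
\int_{D_j}\frac{8|v_{\bar z}|^2}{(1+|v|^2)^2}
=8\int_{D_j\setminus\{z_j\}}|v^0_{\bar z}|^2+\cO(n^4\eps^4).
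\]
This integral and $\mathcal A_j(\rho)$ are $\cO(n^{-1})$, which proves the
last assertion of the lemma. The identity
$2|\nabla v^0|^2=4(|v^0_z|^2-|v^0_{\bar z}|^2)+8|v^0_{\bar z}|^2$ and a second
use of Stokes' formula give
\begin{equation}\label{eq:gradient-part}
\int_{D_j}\frac12|\nabla U_p|^2=4\pi+\lim_{s\to0}
\Bigl(\mathcal A_j(s)+2\int_{s<|\zeta|<\rho}|\nabla v^0|^2\Bigr)+\cO(n^{-2}).
\end{equation}

\emph{The potential term.} Let $g(v)=|v|^2(1+|v|^2)^{-2}-|v|^2$. Then
$|Dg|\le C\min\{|v|,|v|^3\}$ and $|D^2g|\le C\min\{1,|v|^2\}$. The function
$Dg(v_j)$ is odd in $\zeta$, so $Dg(v_j)h_j(z_j)$ has integral zero over
$D_j$. Taylor's formula and \eqref{eq:h} give
\[
\Bigl|\int_{D_j}\bigl(g(v)-g(v_j)\bigr)\Bigr|
\preceq\int_{D_j}\Bigl(|Dg(v_j)|\,n^2\eps|\zeta|+n^{-1}\eps^2\sigma^{-2}\Bigr)
\preceq n^{-4}.
\]
Also $\int_{D_j}\bigl||v|^2-|v^0|^2\bigr|\preceq n^2\eps^4\preceq n^{-4}$.
The integrals involving $v_j$ alone are elementary, and we obtain
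\begin{equation}\label{eq:potential-part}
\int_{D_j}\frac{|v|^2}{(1+|v|^2)^2}
=\lim_{s\to0}\Bigl(\int_{s<|\zeta|<\rho}|v^0|^2
+\pi|a_j|^2\Bigl(2\log\frac s{|a_j|}-1\Bigr)\Bigr)+\cO(n^{-4}).
\end{equation}

\emph{The finite part.} Since $\Delta v^0=\kappa^2v^0$ away from the poles,
\[
2\int_{\varrho>s}\bigl(|\nabla v^0|^2+\kappa^2|v^0|^2\bigr)
=-\sum_js\frac{\mathrm d}{\mathrm ds}\int_0^{2\pi}|v^0(z_j+se^{i\theta})|^2\dd\theta .
\]
We have $\partial_{\bar\zeta}\Gamma=-\frac12\kappa^2K_0(\kappa|\zeta|)$ and
$\partial_\zeta\Gamma=-\frac12\kappa^2K_2(\kappa|\zeta|)\bar\zeta^2/|\zeta|^2$.
With \eqref{eq:Gamma}, these show that the coefficient of $e^{-i\theta}$ in
$v^0$ is $a_j/s+s\beta_j(s)+O(s^3|\log s|)$, where
\[
\beta_j(s)=\frac{\kappa^2}2a_j\Bigl(\log\frac{\kappa s}2+\gamma-\frac12\Bigr)
-\frac{\kappa^2}2\sum_{k\ne j}M_{jk}a_k .
\]
For $j=3$ the same formula describes the coefficient of $e^{i\theta}$.
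The other Fourier modes come from a function smooth at $z_j$ and contribute
$o(1)$ as $s\to0$. Thus
\[
-s\frac{\mathrm d}{\mathrm ds}\int_0^{2\pi}|v^0|^2\dd\theta
=\frac{4\pi|a_j|^2}{s^2}-2\pi\kappa^2|a_j|^2+o(1),\quad
\mathcal A_j(s)=-\frac{4\pi|a_j|^2}{s^2}-8\pi\Re(\bar a_j\beta_j(s))+o(1).
\]
Add these two expressions to $2\pi\kappa^2|a_j|^2(2\log(s/|a_j|)-1)$.
The singular terms cancel, and the limit is
\[
4\pi\kappa^2\Bigl(|a_j|^2\bigl(M_{jj}+\tfrac12\bigr)+\Re\sum_{k\ne j}\bar a_jM_{jk}a_k\Bigr).
\]
Summing over $j$ and using \eqref{eq:gradient-part} and
\eqref{eq:potential-part} proves the lemma.
\end{proof}

\subsection{The radial weights}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Write $U=U_p$. Since $\int_Dq(U)=4\pi$,
\[
J(U)=RI-2\pi cR^2+\int_D\frac{r-R}2|\nabla U|^2-\frac c2\int_D(r^2-R^2)q(U)
+\frac{n^2}2\int_D\Bigl(\frac1r-\frac1R\Bigr)(1-U_1^2).
\]
We have $|r-R|\le\varrho+1/n$. By \eqref{eq:pointwise}, the last term is
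$\cO(n\eps^2)=\cO(n^{-2})$, and so are the contributions of
$D\setminus\bigcup D_j$ to the two preceding integrals.

Let $f$ be $r-R$ or $r^2-R^2$, so that $f(z_j)=O(1/n)$. By \eqref{eq:h}, the
densities $|\nabla U|^2$ and $q(U)$ differ in $D_j$ from those of $W_j$ by
$\cO(n^{-1/2}\eps^2\sigma^{-4}+n^2\eps^2\sigma^{-2})$. The integral of this
error against $|f-f(z_j)|\le C\sigma$ is $\cO(n^{-2})$. The densities of $W_j$
are radial about $z_j$, so their integrals against $f-f(z_j)$ are
$\cO(\eps^2)$. Together with the last assertion of Lemma~\ref{lem:flat},
this gives
\[
\int_{D_j}\frac f2|\nabla U|^2=4\pi f(z_j)+\cO(n^{-2}),\qquad
\int_{D_j}fq(U)=\pm4\pi f(z_j)+\cO(n^{-2}).
\]
The case $l=0$ follows from Lemma~\ref{lem:flat}. All derivatives
$\partial_t^lJ(U_p)$ are $\cO(1)$ by \eqref{eq:multilinear}, and the same is
true of $\partial_t^lH$ by inspection. Hence \eqref{eq:interp} gives the
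general case.
\end{proof}

\section{The reduced problem}\label{sec:reduced}

The function $H$ is invariant under the involution
\[
\iota(a_1,a_2,a_3,z_1,z_2,z_3)=(\bar a_2,\bar a_1,\bar a_3,\bar z_2,\bar z_1,\bar z_3),
\]
and $U_{\iota p}(z)=\Sigma U_p(\bar z)$. Parameters and directions fixed by
$\iota$ are called symmetric. We look for a critical point of $H$ among them.

\subsection{A nondegenerate critical point}

We use the six real coordinates $y=(R,A,B,\delta,\xi,\alpha)$, defining $p(y)$ by
\[
z_3=R,\quad z_1=\bar z_2=R+\frac Rn\Bigl(\frac\delta{\sqrt\lambda}+\frac{i\xi}\lambda\Bigr),
\quad a_1=\bar a_2=\eps Ae^{i\alpha/\sqrt\lambda},\quad a_3=-\eps B .
\]
Let $y_*$ be the point with $A,B>0$ determined by
\begin{equation}\label{eq:ystar}
R=R_*,\quad \delta=8^{1/4},\quad B=\sqrt2A,\quad AB=\tfrac14R_*^2\delta^3,
\quad \xi=2^{-1/4},\quad \alpha=1 .
\end{equation}
For $C_0$ large, $p(y)\in\mathcal P$ for all $y$ in a fixed neighbourhood of
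$y_*$. Put $\tau=n^{-1}\lambda^{-1/2}$ and define the scaled gradient
\[
F_n(y)=\bigl(\partial_R,\ \tau^{-1}\nabla_{A,B,\delta},\
\lambda\tau^{-1}\nabla_{\xi,\alpha}\bigr)H(p(y)).
\]

\begin{proposition}[The balanced configuration]\label{prop:balance}
Near $y_*$, the maps $F_n$ converge in $C^1$ to a map $F$ such that
$F(y_*)=0$ and $DF(y_*)$ is invertible. In particular, $F_n$ has a zero
$y_n$ with $y_n\to y_*$.
\end{proposition}

\begin{proof}
The radial terms of $H$ equal $3R-cR^2/2+2\tau R\delta(1-cR)+O(\tau^2)$, and
$n^2\eps^2=\tau/\lambda$. The diagonal entries of $M$ are
$\lambda+O(\log\lambda)$ and do not depend on $\xi,\alpha$. The off-diagonal
part of $G/\eps^2$ is
\[
2A^2K_0\Bigl(\frac{2\xi}\lambda\Bigr)\cos\frac{2\alpha}{\sqrt\lambda}
-4AB\,K_2\Bigl(\sqrt{\frac{\delta^2}\lambda+\frac{\xi^2}{\lambda^2}}\Bigr)
\cos\Bigl(\frac\alpha{\sqrt\lambda}-2\arctan\frac\xi{\delta\sqrt\lambda}\Bigr).
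\]
Insert $K_0(s)=-\log(s/2)-\gamma+O(s^2|\log s|)$ and
$K_2(s)=2s^{-2}-\frac12+O(s^2|\log s|)$. This gives, in $C^2$ near $y_*$,
\[
H(p(y))=3R-\frac c2R^2+\tau\Bigl(f_0+\frac{f_1+f_2}\lambda
+O\Bigl(\frac{\log\lambda}{\lambda^2}\Bigr)\Bigr),
\]
where $f_1=O(\log\lambda)$ is independent of $\xi,\alpha$, and
\begin{align*}
f_0&=2R\delta(1-cR)+\frac1R\Bigl(2A^2+B^2-\frac{8AB}{\delta^2}\Bigr),\\
f_2&=\frac1R\Bigl(-2A^2\log\xi+\frac{8AB\xi^2}{\delta^4}
+\frac{4AB}{\delta^2}\Bigl(\alpha-\frac{2\xi}\delta\Bigr)^2\Bigr).
\end{align*}
Hence $F=(3-cR,\nabla_{A,B,\delta}f_0,\nabla_{\xi,\alpha}f_2)$. The equations
$F=0$ read
\[
R=R_*,\quad A\delta^2=2B,\quad B\delta^2=4A,\quad 4AB=R^2\delta^3,\quad
8B\xi^2=A\delta^4,\quad \alpha\delta=2\xi,
\]
and \eqref{eq:ystar} solves them.

The matrix $DF(y_*)$ is block triangular. Its first diagonal block is $-c$.
Its third is the Hessian of $f_2$ in $(\xi,\alpha)$, which is positive
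definite. The second is the Hessian of $f_0$ in $(A,B,\delta)$. Here the
$(A,B)$ block has rank one, with kernel spanned by $(A,B)$. The bordering
vector is $16(B,A)/(R\delta^3)$, which is not orthogonal to that kernel.
The second block is therefore invertible as well. The last assertion follows
from the inverse function theorem.
\end{proof}

\subsection{The Hessian of the reduced action}

From now on, the relevant parameters are
\[
\mathcal U=\{p(y):|y-y_n|\le n^{-1/4}\}.
\]
The next lemma bounds the concavity of $H$ in all twelve directions,
symmetric or not.

\begin{lemma}[Derivatives near the critical point]\label{lem:Hhess}
For $p\in\mathcal U$ and $t=(\dot a,\dot z)$,
\[
|\partial_tH|\preceq n^{-5/4}|t|,\qquad
\partial_t^2H\ge-\frac{2n^2\eps^2}R|\dot a|^2-\cO(n^{-5/4})|t|^2 .
\]
\end{lemma}

\begin{proof}
First derivatives in the positions are $\cO(\eps)$. In the symmetric
amplitude directions they are $\cO(n^{-5/4})$, because $F_n=O(n^{-1/4})$.
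They vanish in the directions with $\iota t=-t$. This proves the first bound.

Second derivatives involving a position are
$\cO(n^2\eps^2\cdot n\eps)=\cO(n^{-3/2})$. At fixed positions, direct
differentiation of \eqref{eq:H} gives
\[
\frac{\partial G}{\partial\bar a}=Ma,\qquad
D^2G[\dot a,\dot a]=2\langle M\dot a,\dot a\rangle
-2\sum_j\frac{(\Re\,\bar a_j\dot a_j)^2}{|a_j|^2}.
\]
The first bound of the lemma therefore implies $|Ma|\preceq n^{-1/4}|a|$, so
$M$ has an eigenvalue of size $\cO(n^{-1/4})$. On the other hand,
\[
\frac M\lambda\longrightarrow
\begin{pmatrix}1&0&2^{-1/2}\\0&1&2^{-1/2}\\2^{-1/2}&2^{-1/2}&1\end{pmatrix},
\]
whose eigenvalues are $0,1,2$. The other two eigenvalues of $M$ are thus
positive, and $M\ge-\cO(n^{-1/4})$. The second bound follows.
\end{proof}

\section{Coercivity in a meridian plane}\label{sec:meridian}

We next study $Q_V$ for maps $V$ close to $U_p$. It is coercive away from the
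twelve parameter directions. This allows us to improve the profile, and then
to evaluate $Q_V$ on those directions in terms of $H$.

For $t\in\C^6$ and $[V-U_p]\preceq n^{-1}$, put
\[
Y_t=\eps^{-2}\sum_j\chi\Bigl(\frac{z-z_j}\eps\Bigr)\partial_tW_j,\qquad
Z_t=P_V\,\partial_tU_p .
\]
A field $\Phi$ is called \emph{orthogonal} if $\int_D\Phi\cdot Y_t=0$ for all
$t$. For $j=1,2$ and $\zeta=z-z_j$,
\begin{equation}\label{eq:modes}
\partial_tW_j=\eps\,D\cS(v_j)\Bigl[\frac{\dot a_j}\zeta+\frac{a_j\dot z_j}{\zeta^2}\Bigr].
\end{equation}
For $j=3$, replace $\zeta$ and $\dot z_j$ by their conjugates. By
\eqref{eq:pointwise} and \eqref{eq:modes},
\begin{equation}\label{eq:gram}
\int_DZ_t\cdot Y_t\ge C^{-1}|t|^2,\qquad
\Bigl|\int_D\Phi\cdot Y_t\Bigr|\le C|t|\|\Phi\|,\qquad [Z_t]\preceq|t| .
\end{equation}
Thus every tangent field splits uniquely into some $Z_t$ and an orthogonal
tangent field.

\subsection{Orthogonal variations}

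We use the following facts about the form
$\int_\C(|\nabla\psi|^2-|\nabla W_j|^2|\psi|^2)$, on tangent fields with
$\nabla\psi$ and $|\nabla W_j|\psi$ in $L^2$. It is nonnegative, because $W_j$
minimises the Dirichlet energy in its degree. By conformal invariance, its
null fields are smooth on the Riemann sphere, hence bounded. By
\cite[Theorem~1.1]{CLW}, the bounded Jacobi fields of a harmonic map
$\R^2\to\Sph^2$ of degree $k$ form a space of real dimension $4|k|+2$. The
null space is therefore spanned by the four fields \eqref{eq:modes} and the
two fields $\Theta_\omega=D\cS(v_j)[\omega]$, $\omega\in\C$.

\begin{proposition}[Coercivity on orthogonal fields]\label{prop:strong}
Let $p\in\mathcal P$, and let $V:\overline D\to\Sph^2$ satisfy
$[V-U_p]\preceq n^{-1}$. Every orthogonal $\phi\in H_0^1(D)$ tangent along
$V$ satisfies $\|\phi\|^2\preceq Q_V(\phi)$.
\end{proposition}

\begin{proof}
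Put $\psi_j=P_{W_j}\phi$ in $D_j$, and
$\mathfrak q_j(\psi)=\int_{D_j}(|\nabla\psi|^2-|\nabla W_j|^2|\psi|^2)$.
The drift term in $Q_V$ is $\cO(n^{-1})\|\phi\|^2$. By \eqref{eq:pointwise},
we have $n^2(1-V_1^2)\preceq n^{-1}\sigma^{-2}$ in $D$ and
$|\nabla V|^2\preceq n^{-1}\sigma^{-2}$ outside the discs, while
$|V-W_j|+\sigma|\nabla(V-W_j)|\preceq n^{-1/2}$ in $D_j$. Consequently
\begin{equation}\label{eq:split}
Q_V(\phi)=\sum_jr_j\mathfrak q_j(\psi_j)+N_0+\cO(n^{-1/2})\|\phi\|^2,\qquad
N_0=\int_{D\setminus\bigcup D_j}r|\nabla\phi|^2+\int_D\frac{n^2}r|e_1\times\phi|^2 .
\end{equation}

Consider the $L^2$ product with weight $\chi((z-z_j)/\eps)$. For this product,
$\psi_j$ is orthogonal to the four fields \eqref{eq:modes} by hypothesis, and
so is $\Theta_\omega$ by angular integration. We can therefore write
$\psi_j=\tilde\psi_j+\Theta_{\omega_j}$, with $|\omega_j|\le C\|\phi\|$ and
$\tilde\psi_j$ orthogonal to all six null fields. We claim that
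\begin{equation}\label{eq:disc}
\mathfrak q_j(\tilde\psi_j)\ge C^{-1}N_j,\qquad
N_j=\int_{D_j}\bigl(|\nabla\tilde\psi_j|^2+|\nabla W_j|^2|\tilde\psi_j|^2\bigr).
\end{equation}
Otherwise, rescale $W_j$ to a fixed bubble $W$, so that the discs exhaust
the plane. We find a sequence $\tilde\psi$ with $N_j=1$ and
$\limsup\mathfrak q_j\le0$, whence
$\liminf\int|\nabla W|^2|\tilde\psi|^2\ge1/2$. The circle means of
$|\tilde\psi|^2$ grow at most logarithmically, while
$|\nabla W|^2=O(|\zeta|^{-4})$. This integral therefore passes to a weak
limit. The limit is a nonzero null field, orthogonal to every null field for
a weight which is positive on a disc. This is impossible, and
\eqref{eq:disc} follows.

Radial integration gives
$\int_{D_j}\sigma^{-2}|\tilde\psi_j|^2+\fint_{\partial D_j}|\tilde\psi_j|^2\preceq N_j$.
Since $\Theta_\omega$ is a Jacobi field,
$\mathfrak q_j(\Theta_\omega,\psi)=\int_{\partial D_j}\partial_\nu\Theta_\omega\cdot\psi$.
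Moreover $\rho|\nabla\Theta_\omega|\preceq n^{-1/2}|\omega|$ on $\partial D_j$.
Thus \eqref{eq:split} and \eqref{eq:disc} give
\begin{equation}\label{eq:Nsum}
N_0+N_1+N_2+N_3\le CQ_V(\phi)+\cO(n^{-1/2})\|\phi\|^2 .
\end{equation}
On $\partial D_j$ we have $|\Theta_\omega|\ge|\omega|$. The trace inequality
on $2D_j\setminus D_j$, where $|\phi|\le2|e_1\times\phi|$, gives
\[
|\omega_j|^2\le2\fint_{\partial D_j}\bigl(|\tilde\psi_j|^2+|\phi|^2\bigr)\preceq N_j+N_0 .
\]
Also $\int_{D_j}|\nabla\phi|^2\le C(N_j+|\omega_j|^2)+\cO(n^{-1})\|\phi\|^2$.
By Lemma~\ref{lem:hardy}, it follows that
$\|\phi\|^2\preceq N_0+N_1+N_2+N_3$. Now \eqref{eq:Nsum} completes the proof.
\end{proof}

\subsection{The corrected profile}

The error of $U_p$ has the same order, $n^{-1}$, as the second variation in
the amplitude directions. We remove its orthogonal part before studying
those directions.

\begin{proposition}[A first correction]\label{prop:correction}
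For $p\in\mathcal P$ there are a smooth map $V=V_p:\overline D\to\Sph^2$,
equal to $e_1$ for $|z-R_*|\ge2$, and a vector $\mu\in\C^6$, such that
\[
\|V-U_p\|+|\mu|\preceq n^{-1},\qquad
|\nabla^k(V-U_p)|\preceq n^{-1}\sigma^{-k}\quad(k\ge0),
\]
and, for all $\Phi\in H_0^1(D;\R^3)$,
\begin{equation}\label{eq:residual}
\Bigl|DJ(V)[\Phi]-\int_DY_\mu\cdot P_V\Phi\Bigr|\preceq n^{-2}\|\Phi\| .
\end{equation}
They depend continuously on $p$. If $p$ is symmetric, so are $V^\sharp$ and $\mu$.
\end{proposition}

\begin{proof}
Write $U=U_p$. By Proposition~\ref{prop:strong} and the Lax--Milgram theorem,
there are a unique orthogonal $\hat\phi\in H_0^1(D)$ tangent along $U$ and a
unique $\mu$ such that
\[
DJ(U)[\psi]+Q_U(\hat\phi,\psi)=\int_DY_\mu\cdot\psi
\qquad\text{for all tangent }\psi\in H_0^1(D).
\]
Lemma~\ref{lem:error} gives $\|\hat\phi\|\preceq n^{-1}$, and testing with
$\psi=\partial_\mu U_p$ gives $|\mu|\preceq n^{-1}$.

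Rescale a disc of radius comparable to $\sigma$, centred in
$\{|z-R_*|\le2\}$, to unit size. There $\hat\phi$ solves a linear system whose
principal part is the Laplacian, and whose coefficients and data are $\cO(1)$
in every $C^N$. Its $L^2$ norm there is $\cO(n^{-1})$. Interior estimates and
\eqref{eq:interp} give $|\nabla^k\hat\phi|\preceq n^{-1}\sigma^{-k}$.

Put $\chi_*=\chi(z-R_*)$, $\phi=\chi_*\hat\phi$ and $V=(U+\phi)/|U+\phi|$.
Then $[V-U-\phi]\preceq n^{-2}$, and the bounds for $V-U$ follow.
By \eqref{eq:multilinear}, \eqref{eq:ambient} and Lemma~\ref{lem:error}, with
$\psi=P_U\Phi$,
\[
DJ(V)[\Phi]=DJ(U)[\psi]+Q_U(\phi,\psi)+\cO(n^{-2})\|\Phi\| .
\]
Each term of $Q_U(\chi_*\hat\phi,\psi)-Q_U(\hat\phi,\chi_*\psi)$ contains
$\nabla\chi_*$ and at most one other derivative. Since $\sigma\le1/n$, this
difference is $\cO(n^{-1})\|\hat\phi\|\|\psi\|$. Where $\chi_*\ne1$, we have
$U=e_1$ and $Y_\mu=0$. Testing the equation for $\hat\phi$ with $\chi_*\psi$
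therefore gives \eqref{eq:residual} with $P_U$ in place of $P_V$. The
difference between these projections contributes $\cO(n^{-2})\|\Phi\|$.
Continuity and symmetry follow from the uniqueness of $(\hat\phi,\mu)$.
\end{proof}

\subsection{The parameter directions}

From here on, $V=V_p$.

\begin{lemma}[Variations along the family]\label{lem:kernel}
For $p\in\mathcal U$ and $\phi\in H_0^1(D)$ tangent along $V$,
\begin{align}
|Q_V(Z_t,\phi)|&\preceq n^{-1}|t|\|\phi\|,\label{eq:k1}\\
DJ(V)[Z_t]&=4\pi\,\partial_tH+\cO(n^{-2})|t|,\label{eq:k2}\\
Q_V(Z_t)&=4\pi\,\partial_t^2H+\cO(n^{-5/4})|t|^2 .\label{eq:k3}
\end{align}
\end{lemma}

\begin{proof}
Let $|t|\le1$ and put $\Phi=V-U_p$, so that $[\Phi]\preceq n^{-1}$.
Proposition~\ref{prop:correction} gives $|DJ(V)[\cdot]|\preceq n^{-1}\|\cdot\|$.
Also $V\cdot\partial_tU_p=\Phi\cdot\partial_tU_p$ is $\cO(n^{-1})$ in the norm
$[\,\cdot\,]$. By \eqref{eq:ambient},
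\begin{align*}
D^2J(V)[\partial_tU_p,\phi]&=Q_V(Z_t,\phi)+\cO(n^{-2})\|\phi\|,\\
D^2J(V)[\partial_tU_p,\partial_tU_p]&=Q_V(Z_t)+\cO(n^{-2}).
\end{align*}
Lemma~\ref{lem:error} with $l=1$ bounds $D^2J(U_p)[\partial_tU_p,\phi]$ by
$\cO(n^{-1})\|\phi\|$. By \eqref{eq:multilinear}, the same holds at $V$.
This proves \eqref{eq:k1}.

Now keep $\Phi$ fixed and vary the parameter $p'$ near $p$ in
\[
J(U_{p'}+\Phi)=J(U_{p'})+DJ(U_{p'})[\Phi]
+\int_0^1(1-s)D^2J(U_{p'}+s\Phi)[\Phi,\Phi]\dd s .
\]
By Lemma~\ref{lem:error} and \eqref{eq:multilinear}, the last two terms and
their parameter derivatives are $\cO(n^{-2})$. One differentiation at $p'=p$
and Proposition~\ref{prop:expansion} give \eqref{eq:k2}. Two differentiations give
\[
Q_V(Z_t)+DJ(V)[\partial_t^2U_p]=4\pi\,\partial_t^2H+\cO(n^{-2}).
\]
Finally, \eqref{eq:gram}, \eqref{eq:residual}, \eqref{eq:k2} and
Lemma~\ref{lem:Hhess} imply $|\mu|\preceq n^{-5/4}$. By \eqref{eq:residual}
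again, $DJ(V)[\partial_t^2U_p]=\cO(n^{-5/4})$, which proves \eqref{eq:k3}.
\end{proof}

The form $Q_V$ is not positive on all the fields $Z_t$. It becomes positive
after adding the term that angular modulations will supply in
Section~\ref{sec:linear}. Define
\[
Q_V^+(\phi)=Q_V(\phi)+2\int_D\frac{n^2}r(1-V_1^2)|\phi|^2 .
\]

\begin{proposition}[Coercivity of the modified form]\label{prop:plus}
For $p\in\mathcal U$, every $\phi\in H_0^1(D)$ tangent along $V$ satisfies
$\|\phi\|^2\preceq n\,Q_V^+(\phi)$.
\end{proposition}

\begin{proof}
In the variable $s=|z-z_j|^2/|a_j|^2$, formula \eqref{eq:modes} gives
\[
\int_\C\bigl(1-(W_j)_1^2\bigr)|\partial_tW_j|^2
=16\pi\eps^2\int_0^\infty\frac{|\dot a_j|^2s^2+|\dot z_j|^2s}{(1+s)^4}\dd s
=16\pi\eps^2\Bigl(\frac{|\dot a_j|^2}3+\frac{|\dot z_j|^2}6\Bigr).
\]
For each fixed $L$, we have $V-W_j\to0$ and $Z_t-\partial_tW_j\to0$ uniformly
on $\{|z-z_j|\le L\eps\}$ for $|t|\le1$. Restrict the nonnegative extra term
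in $Q_V^+$ to these discs, and let first $n$ and then $L$ tend to infinity.
With \eqref{eq:k3} and Lemma~\ref{lem:Hhess}, we obtain
\[
Q_V^+(Z_t)\ge\frac{n^2\eps^2}R
\Bigl(\Bigl(\frac{32\pi}3-8\pi\Bigr)|\dot a|^2+\frac{16\pi}3|\dot z|^2-o(1)|t|^2\Bigr)
\ge\frac{n^2\eps^2}R|t|^2 .
\]

Write $\phi=Z_t+\psi$ with $\psi$ orthogonal. By \eqref{eq:k1} and the bound
$n^2(1-V_1^2)\preceq n^{-1}\sigma^{-2}$, we have
$|Q_V^+(Z_t,\psi)|\preceq n^{-1}|t|\|\psi\|$. Proposition~\ref{prop:strong}
and Young's inequality then give
\[
Q_V^+(\phi)\ge\frac{n^2\eps^2}R|t|^2+\frac12Q_V(\psi)-\cO(n^{-2})|t|^2 .
\]
Since $n^2\eps^2=n^{-1}\lambda^{-3/2}$, the last term can be absorbed, and the
assertion follows.
\end{proof}

\section{The linearised operator in three dimensions}\label{sec:linear}

We return to the full equation, including its anisotropy. Fix
$p\in\mathcal U$, and put $\bV=V^\sharp$ and $P=P_\bV$. Thus $\bV=e_1$ outside
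$T$, and $|\nabla^k\bV|\preceq\sigma^{-k}$ in $T$. Define
\begin{align*}
\bE&=-P\bigl(\Delta\bV-\bV_3e_3+c\,\bV\times\partial_1\bV\bigr),\\
L\varphi&=-P\bigl(\Delta\varphi+(|\nabla\bV|^2+\bV_3^2)\varphi-\varphi_3e_3
+c\,\bV\times\partial_1\varphi\bigr).
\end{align*}

Let $\cH_0$ be the Hilbert space of symmetric fields $\varphi\in L^6(\R^3;\R^3)$,
tangent along $\bV$, for which
\[
\|\varphi\|_E^2=\int_{\R^3}\bigl(|\nabla\varphi|^2+\varphi_3^2\bigr)<\infty .
\]
Compactly supported fields are dense in it. For $\varphi\in\cH_0$, put
$\phi(z,\vartheta)=\Rot_{-n\vartheta}\varphi(x)$. This field is tangent along
$V(z)$ and has period $\pi/n$ in $\vartheta$. Write
$\phi=\langle\phi\rangle+\phi^\perp$, where $\langle\phi\rangle$ is the mean in
$\vartheta$. Let $\cH$ be the subspace of $\cH_0$ on which
$\langle\phi\rangle$ is orthogonal.

By \eqref{eq:symmetry}, the components $\varphi_2,\varphi_3$ contain only
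angular frequencies which are odd multiples of $n$. Hence
$n^2\int|e_1\times\varphi|^2\dd\vartheta\le\int|\partial_\vartheta\varphi|^2\dd\vartheta$.
Applying Lemma~\ref{lem:hardy} at each angle gives
\begin{equation}\label{eq:hardy3}
n^2\int_T|\varphi|^2\le\int_T\sigma^{-2}|\varphi|^2\preceq\|\varphi\|_E^2 .
\end{equation}

\subsection{Coercivity}

For compactly supported fields, the quadratic form of $L$ is
\[
\bQ(\varphi)=\int_{\R^3}\Bigl(|\nabla\varphi|^2-(|\nabla\bV|^2+\bV_3^2)|\varphi|^2
+\varphi_3^2+c\,\bV\cdot(\varphi\times\partial_1\varphi)\Bigr).
\]
For fields supported where $\bV=e_1$, the last term integrates to
$-2c\int\varphi_3\partial_1\varphi_2$. With \eqref{eq:hardy3}, this shows that
$\bQ$ extends to $\cH_0$, with
$|\bQ(\varphi,\psi)|\preceq\|\varphi\|_E\|\psi\|_E$.

Fix smooth functions $\chi_1,\chi_2$ of $|z-R_*|$ such that
$\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $|z-R_*|\le2$, and
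$\operatorname{supp}\chi_1\subset D$.

\begin{proposition}[Three-dimensional coercivity]\label{prop:coercive}
Every $\varphi\in\cH$ satisfies
\[
\|\chi_1\langle\phi\rangle\|^2+n^{-1}\|\varphi\|_E^2\preceq\bQ(\varphi).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:hardy3},
\[
\bQ(\varphi)=\bQ(\chi_1\varphi)+\bQ(\chi_2\varphi)+\cO(n^{-2})\|\varphi\|_E^2 .
\]
On the support of $\chi_2$ we have $\bV=e_1$, so
\begin{equation}\label{eq:exterior}
\bQ(\chi_2\varphi)\ge(1-c)\|\chi_2\varphi\|_E^2 .
\end{equation}
In $T$, the anisotropy terms contribute $\cO(n^{-2})\|\varphi\|_E^2$. Since
$\partial_\vartheta\varphi=\Rot_{n\vartheta}(\partial_\vartheta\phi+n\,e_1\times\phi)$,
\begin{equation}\label{eq:angular}
\bQ(\chi_1\varphi)=\int_0^{2\pi}Q_V(\chi_1\phi)\dd\vartheta
+\int_D\frac{\chi_1^2}r\int_0^{2\pi}
\bigl(|\partial_\vartheta\phi|^2+2n\,\partial_\vartheta\phi\cdot(e_1\times\phi)\bigr)\dd\vartheta
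+\cO(n^{-2})\|\varphi\|_E^2 .
\end{equation}
The first term equals
$2\pi Q_V(\chi_1\langle\phi\rangle)+\int Q_V(\chi_1\phi^\perp)\dd\vartheta$.

In the second term we may replace $\phi$ by $\phi^\perp$. Both $\phi^\perp$ and
$\partial_\vartheta\phi$ are tangent to the sphere at $V$, so their cross
product is parallel to $V$. Therefore
\[
|\partial_\vartheta\phi\cdot(e_1\times\phi^\perp)|\le|V_1||\phi^\perp||\partial_\vartheta\phi| .
\]
The frequencies of $\phi^\perp$ are nonzero multiples of $2n$, so
$\int|\partial_\vartheta\phi|^2\ge4n^2\int|\phi^\perp|^2$. The inner integral in
\eqref{eq:angular} is thus at least
\[
(1-|V_1|)\int_0^{2\pi}|\partial_\vartheta\phi|^2\dd\vartheta
\ge2n^2(1-V_1^2)\int_0^{2\pi}|\phi^\perp|^2\dd\vartheta .
\]
This is precisely the extra term in $Q_V^+$.
Propositions~\ref{prop:strong} and~\ref{prop:plus}, with \eqref{eq:exterior}, give
\begin{equation}\label{eq:three-parts}
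\|\chi_1\langle\phi\rangle\|^2+n^{-1}\int_0^{2\pi}\|\chi_1\phi^\perp\|^2\dd\vartheta
+\|\chi_2\varphi\|_E^2\preceq\bQ(\varphi)+\cO(n^{-2})\|\varphi\|_E^2 .
\end{equation}

It remains to recover the angular derivative. The definition of $\bQ$ gives
\[
\|\chi_1\varphi\|_E^2\le\bQ(\chi_1\varphi)+\cO(1)\int_0^{2\pi}\|\chi_1\phi\|^2\dd\vartheta ,
\]
and $\bQ(\chi_1\varphi)\le\bQ(\varphi)+\cO(n^{-2})\|\varphi\|_E^2$ by
\eqref{eq:exterior}. Hence
$n^{-1}\|\varphi\|_E^2\preceq\bQ(\varphi)+\cO(n^{-2})\|\varphi\|_E^2$.
Absorb the last term and return to \eqref{eq:three-parts}.
\end{proof}

\subsection{The projected inverse}

For $\varphi\in\cH_0$ and for symmetric tangent fields $f$, define
\[
\|\varphi\|_X=\|\varphi\|_E+\eps\|\nabla^2\varphi\|_{L^2},\qquad
\|f\|_*=\sup\Bigl\{\int f\cdot\psi:\psi\in\cH_0,\ \|\psi\|_E\le1\Bigr\}+\eps\|f\|_{L^2}.
\]
The supremum is taken over compactly supported $\psi$. For symmetric
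$\nu\in\C^6$, put $\bY_\nu=r^{-1}(P_VY_\nu)^\sharp$. Then
$\int\bY_\nu\cdot\varphi=2\pi\int_DY_\nu\cdot\langle\phi\rangle$, and $\cH$ is the
common kernel of these functionals on $\cH_0$. Indeed, the conditions with
$\iota\nu=-\nu$ hold automatically by symmetry.

\begin{lemma}[Solution of the linear problem]\label{lem:inverse}
If $\|f\|_*<\infty$, there are unique $\varphi=\mathcal Kf\in\cH$ and symmetric
$\nu$ such that $L\varphi=f+\bY_\nu$. Moreover,
\[
\|\mathcal Kf\|_X\preceq n\|f\|_*,\qquad \|\mathcal K\bE\|_X\preceq n^{-3/2}.
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:coercive} and the Lax--Milgram theorem give $\varphi$ and
$\nu$, with $\|\varphi\|_E\preceq n\|f\|_*$, solving the equation against
symmetric test fields. All its terms are symmetric, so averaging over the
finite group generated by \eqref{eq:symmetry} extends it to all test fields.
Testing with $Z_\nu^\sharp$ gives $|\nu|\preceq\|\varphi\|_E+\|f\|_*$.

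The equation determines $P\Delta\varphi$, and tangency gives
$\bV\cdot\Delta\varphi=-2\nabla\bV:\nabla\varphi-\Delta\bV\cdot\varphi$.
We have $\eps\le\sigma$ and $\eps\|\bY_\nu\|_{L^2}\le C|\nu|$. With
\eqref{eq:hardy3} and $\|\nabla^2\varphi\|_{L^2}=\|\Delta\varphi\|_{L^2}$, it follows that
\begin{equation}\label{eq:H2}
\|\mathcal Kf\|_X\preceq\|\mathcal Kf\|_E+\|f\|_* .
\end{equation}
This proves the first estimate.

For the second, write $\bE=\bY_\mu+\bE_1+\bV_3Pe_3$. By \eqref{eq:first} and
\eqref{eq:residual}, $\bE_1$ is the lift of a field supported in
$\{|z-R_*|\le2\}$, and
\[
\Bigl|\int\bE_1\cdot\varphi\Bigr|\preceq n^{-2}\|\chi_1\langle\phi\rangle\|
\qquad(\varphi\in\cH_0).
\]
The meridian field defining $\bE_1$ has $k$th derivatives
$\cO(\sigma^{-2-k})$. Applying \eqref{eq:residual} and \eqref{eq:interp} on
discs of radius comparable to $\sigma$ gives
$|\bE_1|\preceq n^{-2}\sigma^{-2}$. Hence $\eps\|\bE_1\|_{L^2}\preceq n^{-3/2}$.
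Next, \eqref{eq:pointwise} and Proposition~\ref{prop:correction} give
$\|\bV_3\|_{L^2}\preceq n^{-3/2}$. By \eqref{eq:hardy3},
\[
\Bigl|\int\bV_3\varphi_3\Bigr|\preceq n^{-5/2}\|\varphi\|_E .
\]
Thus $\|\bE-\bY_\mu\|_*\preceq n^{-3/2}$. For
$\varphi=\mathcal K\bE=\mathcal K(\bE-\bY_\mu)$, the last two displays and
Proposition~\ref{prop:coercive} give
$\bQ(\varphi)\preceq n^{-2}\bQ(\varphi)^{1/2}$. Therefore
$\|\varphi\|_E\preceq n^{-3/2}$, and \eqref{eq:H2} completes the proof.
\end{proof}

\section{Construction of the exact wave}\label{sec:exact}

We look for a solution of the form
\begin{equation}\label{eq:ansatz}
u=g\bV+\varphi,\qquad g=\sqrt{1-|\varphi|^2},\qquad \varphi\in\cH .
\end{equation}
The left side of \eqref{eq:main} is orthogonal to $u$, and $u\cdot\bV>0$. It
therefore vanishes if and only if its image under $P$ does. This gives the
equation $\bE+L\varphi-N(\varphi)=0$, where
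\begin{align*}
N(\varphi)={}&(g-1)P(\Delta\bV-\bV_3e_3)+2\nabla g\cdot\nabla\bV
+\bigl(|\nabla u|^2-|\nabla\bV|^2+u_3^2-\bV_3^2\bigr)\varphi\\
&+c\Bigl((g^2-1)\bV\times\partial_1\bV+(g-1)\bV\times\partial_1\varphi
+(\partial_1g-\varphi\cdot\partial_1\bV)\,\varphi\times\bV\Bigr).
\end{align*}

\subsection{The nonlinear estimate}

The quadratic terms of $N$ are supported in $T$. There the symmetry improves
the Sobolev inequality by a factor $n^{-1/2}$, which is what allows the
contraction argument to close.

\begin{lemma}[Bounds for the nonlinearity]\label{lem:nonlinear}
Every $\varphi\in\cH_0$ satisfies
\begin{equation}\label{eq:sup}
\|\varphi\|_{L^\infty(\R^3)}\preceq n^{3/4}\|\varphi\|_X,\qquad
\|\varphi\|_{L^\infty(T)}\preceq n^{1/4}\|\varphi\|_X .
\end{equation}
If $\|\varphi\|_X,\|\varphi'\|_X\le s\le n^{-1}$, then
\[
\|N(\varphi)-N(\varphi')\|_*\preceq\bigl(n^{1/4}s+n^{3/2}s^2\bigr)\|\varphi-\varphi'\|_X .
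\]
\end{lemma}

\begin{proof}
The first bound is Agmon's inequality
$\|\varphi\|_{L^\infty}^2\le C\|\nabla\varphi\|_{L^2}\|\nabla^2\varphi\|_{L^2}$.
Let $\mathfrak B$ be a ball of radius $1/n$ centred in $T$. Its $2n$ images
under the rotations in \eqref{eq:symmetry} have bounded overlap. Outside $T$
we have $\varphi_1=0$, so the $L^2$ bound in \eqref{eq:hardy3} extends to a
fixed neighbourhood of $T$. Hence
\[
n\|\varphi\|_{L^2(\mathfrak B)}+\|\nabla\varphi\|_{L^2(\mathfrak B)}
+\eps\|\nabla^2\varphi\|_{L^2(\mathfrak B)}\preceq n^{-1/2}\|\varphi\|_X .
\]
The scaled Agmon inequality on $\mathfrak B$ gives
$\|\varphi\|_{L^\infty(\mathfrak B)}^2\preceq n^{-1}\eps^{-1}\|\varphi\|_X^2$,
which is the second bound.

For $s\le n^{-1}$ we thus have $|\varphi|\le1/2$. The field $N(\varphi)$ is a
finite sum of monomials of the following types, with coefficients which are
smooth in $\varphi$ and $\cO(1)$ together with their $\varphi$-derivatives:
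\[
\mathbf 1_T\sigma^{-2}\varphi\varphi,\qquad \mathbf 1_T\sigma^{-1}\varphi\nabla\varphi,\qquad
\varphi\nabla\varphi\nabla\varphi,\qquad \varphi\varphi\nabla\varphi,\qquad \varphi\varphi_3^2 .
\]
By \eqref{eq:hardy3}, applied also to the test field, and by $\eps\le\sigma$,
the first two types have $*$-norm
$\cO(\|\varphi\|_{L^\infty(T)}\|\varphi\|_E)$.

For the cubic types, bound the supremum in $\|\cdot\|_*$ by the $L^{6/5}$
norm. H\"older's and Sobolev's inequalities give
\begin{gather*}
\|\varphi\nabla\varphi\nabla\varphi\|_{L^{6/5}}
\le\|\varphi\|_{L^6}\|\nabla\varphi\|_{L^3}^2\le C\eps^{-1}\|\varphi\|_X^3,\\
\eps\|\varphi\nabla\varphi\nabla\varphi\|_{L^2}
\le\eps\|\varphi\|_{L^6}\|\nabla\varphi\|_{L^6}^2\le C\eps^{-1}\|\varphi\|_X^3 .
\end{gather*}
The other two types have $L^{6/5}$ norms at most
$\|\varphi\|_{L^6}^2\|\nabla\varphi\|_{L^2}$ and
$\|\varphi\|_{L^6}\|\varphi_3\|_{L^3}^2$. Their $L^2$ norms are estimated by
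placing all three factors in $L^6$. All these bounds are multilinear, so they
apply to the difference $N(\varphi)-N(\varphi')$.
\end{proof}

\begin{proposition}[The projected problem]\label{prop:projected}
For each $p\in\mathcal U$ there are $\varphi\in\cH$, with
$\|\varphi\|_X\le n^{-7/5}$, and a symmetric $\nu\in\C^6$ such that
\begin{equation}\label{eq:projected}
\bE+L\varphi-N(\varphi)=\bY_\nu .
\end{equation}
The vector $\nu$ depends continuously on $p$, and for every symmetric $t$,
\begin{equation}\label{eq:multiplier}
\int_DY_\nu\cdot Z_t=4\pi\,\partial_tH+\cO(n^{-2})|t| .
\end{equation}
\end{proposition}

\begin{proof}
Consider the map $\varphi\mapsto\mathcal K(N(\varphi)-\bE)$ on the ball
$\|\varphi\|_X\le n^{-7/5}$ of $\cH$. By Lemmas~\ref{lem:inverse}
and~\ref{lem:nonlinear}, its value at zero is $\cO(n^{-3/2})$, and its
Lipschitz constant is
\[
\cO\bigl(n^{1+1/4-7/5}+n^{1+3/2-14/5}\bigr)=\cO(n^{-3/20}).
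\]
It is therefore a contraction of this ball, and its fixed point solves
\eqref{eq:projected}. For fixed $n$, the spaces attached to nearby parameters
are identified by applying $P$ and then subtracting the field $Z_t^\sharp$
which restores orthogonality. Under this identification the contraction
depends continuously on $p$. Hence so do $\varphi$ and $\nu$.

Test \eqref{eq:projected} with $Z_t^\sharp$, where $|t|\le1$. The right side
gives $2\pi\int_DY_\nu\cdot Z_t$. By \eqref{eq:first} and \eqref{eq:k2},
\[
\int\bE\cdot Z_t^\sharp=2\pi DJ(V)[Z_t]+\cO(n^{-5/2})=8\pi^2\partial_tH+\cO(n^{-2}).
\]
Since $Z_t$ is independent of $\vartheta$, the polarised form of
\eqref{eq:angular} and \eqref{eq:k1} give
\[
\bQ(\varphi,Z_t^\sharp)=2\pi Q_V(\chi_1\langle\phi\rangle,Z_t)+\cO(n^{-2})\|\varphi\|_E
=\cO(n^{-12/5}).
\]
Finally, Lemma~\ref{lem:nonlinear} gives $\|N(\varphi)\|_*\preceq n^{-5/2}$.
This proves \eqref{eq:multiplier}.
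\end{proof}

\subsection{Conclusion of the proof}

It remains to choose the parameters so that the multiplier vanishes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|y-y_n|\le n^{-1/4}$, let $t_1,\dots,t_6$ be the derivatives of
$\eps^{-1}p(y)$ with respect to $R,A,B,\delta,\xi,\alpha$. They form a basis of
the symmetric directions. We have $|t_1|\preceq n^{3/2}$ and
$|t_k|\preceq n^{1/2}$ for $k\ge2$. Let $\widetilde F_n(y)$ be the vector with
components $(4\pi)^{-1}\int_DY_\nu\cdot Z_{t_k}$, multiplied by the same factors
$1$, $\tau^{-1}$ and $\lambda\tau^{-1}$ as in the definition of $F_n$. This map
is continuous, and \eqref{eq:multiplier} gives
\[
\widetilde F_n(y)=F_n(y)+\cO(n^{-1/2}).
\]
By Proposition~\ref{prop:balance}, $DF_n(y_n)$ has a uniformly bounded inverse,
and $F_n(y)=DF_n(y_n)(y-y_n)+o(n^{-1/4})$ on our ball. Hence
$y\mapsto y-DF_n(y_n)^{-1}\widetilde F_n(y)$ sends the ball into itself.
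Brouwer's theorem gives a zero of $\widetilde F_n$. At this point
$\int_DY_\nu\cdot Z_\nu=0$, so $\nu=0$ by \eqref{eq:gram}. The map $u_n=u$
defined by \eqref{eq:ansatz} therefore solves \eqref{eq:main}.

\emph{Regularity and energy.}
We have $u_n\in H^2_{\mathrm{loc}}$, so \eqref{eq:main} gives
$\Delta u_n\in L^3_{\mathrm{loc}}$. Then $\nabla u_n\in L^q_{\mathrm{loc}}$ for
every finite $q$, and elliptic bootstrapping gives smoothness. The field
$\varphi$ is in $L^6$ and is uniformly continuous, because
$\nabla\varphi\in L^6$. Hence $u_n\to e_1$ at infinity.
By Proposition~\ref{prop:correction}, \eqref{eq:hardy3} and \eqref{eq:sup},
\[
\|u_n-U_p^\sharp\|_{L^\infty}+\|\nabla(u_n-U_p^\sharp)\|_{L^2}
+\|(u_n)_3\|_{L^2}\longrightarrow0 .
\]
In particular $E(u_n)<\infty$. By Lemma~\ref{lem:flat} and
\eqref{eq:pointwise}, each disc $D_j$ carries meridian energy $4\pi+o(1)$.
The rest of the energy of $U_p^\sharp$, including its angular part, is $o(1)$.
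Since $z_j\to R_*$, the energy densities converge as stated, and
$E(u_n)\to12\pi\cdot2\pi R_*=72\pi^2/c$.

\emph{The Hopf invariant.}
Uniform closeness makes $u_n$ homotopic to $U_p^\sharp$ on the compactified
space. The map $U_p$ has degree one. It is therefore homotopic, relative to
$\partial D$, to $\cS(\chi(2\zeta)/\zeta)$, where $\zeta=z-R_*$, and this
homotopy lifts to $\R^3$. For the lift of the latter map, $-e_1$ and $e_2$ are
regular values. The preimage of $-e_1$ is the circle $\zeta=0$. The preimage of
$e_2$ is the curve on which $|\zeta|$ is constant and $\arg\zeta=n\vartheta$.
These curves have linking number $\pm n$, which completes the proof.
\end{proof}

\end{document}
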